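\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\NS}{NS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Hyperk\"{a}hler systolic inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We answer Fan's question on the special Lagrangian systole for all hyperk\"ahler manifolds of known type: the systolic inequality holds exactly when the symplectic class is rational up to scale. We also find the optimal exponents in the volume bounds for special Lagrangian cycles and for SYZ fibers.
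\end{abstract}
\maketitle

\section{Introduction}

A Calabi--Yau structure on a compact symplectic manifold $(X,\omega)$ consists of a complex structure for which $\omega$ is a Ricci-flat K\"ahler form, and a holomorphic volume form $\Omega$. Its \emph{systole} is
\[
\sys(X,\omega,\Omega)\coloneqq\inf_L\Big|\int_L\Omega\Big|\ \in[0,\infty],
\]
where $L$ runs over the compact special Lagrangian submanifolds, of any phase. We say that $(X,\omega)$ satisfies the \emph{systolic inequality} if there is a constant $C$ such that
\begin{equation}\label{eq:fan}
\sys(X,\omega,\Omega)^2\leq C\,\Big|\int_X\Omega\wedge\overline\Omega\Big|
\end{equation}
for all Calabi--Yau structures on $(X,\omega)$. For a two-torus, this is Loewner's inequality for flat metrics. Fan asked whether it holds in general \cite[Question~1.2]{Fan}. We answer this question in the hyperk\"ahler case.

Throughout, hyperk\"ahler manifolds are compact and irreducible, and $q$ is the Beauville--Bogomolov--Fujiki form. We say that $X$ has \emph{Witt index three} if $q$ vanishes on a rank three sublattice of $H^2(X,\bZ)$. This holds for K3 surfaces and for the types $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, $\mathrm{OG6}$ and $\mathrm{OG10}$, whose lattices contain three orthogonal hyperbolic planes. By Meyer's theorem, it also holds whenever $b_2\geq 9$.

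\begin{theorem}[Hyperk\"ahler systolic inequality]\label{thm:fan}
Let $X$ be a hyperk\"ahler manifold of Witt index three, and let $\omega$ be a Ricci-flat K\"ahler form on $X$. Then $(X,\omega)$ satisfies the systolic inequality if and only if $[\omega]$ is proportional to a rational class.
\end{theorem}

The positive half follows from bounds that are uniform in the polarization. By an \emph{SYZ fibration} we mean a special Lagrangian torus fibration of the whole of $X$, with singular fibers, which becomes holomorphic after a hyperk\"ahler rotation; see Definition~\ref{def:syz}.

\begin{theorem}[Uniform volume bounds]\label{thm:upper}
For every $n$ there is a constant $C_n$ with the following property. Let $X$ be a hyperk\"ahler manifold of dimension $2n$ and Witt index three, with a Ricci-flat metric whose K\"ahler class is integral. Then:
\begin{enumerate}
\item $X$ has an SYZ fibration whose smooth fibers $F$ satisfy
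\[\Vol(F)\leq C_n\Vol(X);\]
\item $X$ contains a special Lagrangian cycle $Z$ with
\[\Vol(Z)\leq C_n\Vol(X)^{3/4}.\]
\end{enumerate}
In \textup{(2)}, one can take for $Z$ a smooth fiber of an SYZ fibration if $n=1$, or if the period of $X$ avoids a countable union of proper real analytic subsets of the polarized period domain.
\end{theorem}

\begin{theorem}[Optimality of the exponents]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item For every sufficiently large $n$, there are $c>0$ and primitively polarized manifolds $X$ of type $\mathrm{K3}^{[n]}$, of arbitrarily large volume, on which the smooth fibers of every SYZ fibration satisfy $\Vol(F)\geq c\Vol(X)$.
\item In every deformation class of hyperk\"ahler manifolds, there are $c>0$ and primitively polarized members $X$, of arbitrarily large volume, on which every special Lagrangian cycle satisfies $\Vol(Z)\geq c\Vol(X)^{3/4}$.
\end{enumerate}
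\end{theorem}

For instance, on K3 surfaces of degree $2d$, the inequality \eqref{eq:fan} holds with $C=O(\sqrt d)$, and this order of growth cannot be lowered.

Haiden proved \eqref{eq:fan} for flat tori with a rational symplectic form \cite[Thm.~4.2]{Haiden}. Fan proved its mirror, for stability conditions on a projective K3 surface, with a constant linear in the discriminant of the N\'eron--Severi lattice \cite[Thm.~1.7]{Fan}; see also \cite{Pacini} for related invariants. On K3 surfaces, the construction of special Lagrangian fibrations by rotation is classical \cite{GW00}, and Filip counted them in generic twistor families \cite{Filip}. In higher dimension, Engel and Mauri construct SYZ fibrations on the members of a maximal degeneration that are close to the limit \cite[Cor.~1.4]{EM26}; cf.~also \cite{OO21}.

Our proof also uses hyperk\"ahler rotation, together with the semiampleness of nef isotropic line bundles \cite[Thm.~1.2]{EM26}. An isotropic class $\lambda$ orthogonal to $[\omega]$ becomes of type $(1,1)$ after a rotation. If it is then nef, it defines an SYZ fibration, and the volume of the fibers is governed by the Hodge norm of $\lambda$. For $n\geq2$ the difficulty is nefness, since the walls of the K\"ahler cone need not be mirrors of integral reflections. Very short classes are nef, as in \cite{OO21} and \cite[\S 5]{EM26}, but they exist only near the boundary of the moduli space. We show that, in a suitable isotropic plane, the slopes of the classes that fail to be nef lie in boundedly many uniformly separated sets; see \S\ref{sec:lattice}. This gives a nef class of controlled norm at every point of the moduli space.

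Two cases are not settled here. We say nothing about Fan's question for strict Calabi--Yau manifolds. Also, for $n\geq 2$, if one asks for a smooth special Lagrangian submanifold on \emph{every} $X$, not necessarily a fiber, we only show that the best exponent lies between $3/4$ and $1$.

\section{Special Lagrangian cycles}\label{sec:slag}

Let $X$ be a hyperk\"ahler manifold of complex dimension $2n$, with hyperk\"ahler structure $(g,I,J,K)$ and K\"ahler forms $\omega=\omega_I$, $\omega_J$, $\omega_K$. We set
\[
\sigma\coloneqq\omega_J+i\omega_K,\qquad \Omega\coloneqq\frac{\sigma^n}{n!},\qquad J_\theta\coloneqq\cos(\theta)J+\sin(\theta)K.
\]
With this normalization $|\int_X\Omega\wedge\overline\Omega|=4^n\Vol(X)$, and $\Re(e^{i\theta}\Omega)$ is a calibration for every $\theta$; see \cite{HL82}.

\begin{definition}\label{def:syz}
A \emph{special Lagrangian cycle} is a nonzero closed integral current calibrated by $\Re(e^{i\theta}\Omega)$ for some $\theta$. An \emph{SYZ fibration} is a map $f\colon X\to B$ which is a holomorphic Lagrangian fibration on $(X,J_\theta)$ for some $\theta$.
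\end{definition}

The tangent planes of a special Lagrangian cycle $Z$ are $\omega$-Lagrangian, and $\Vol(Z)=|\int_Z\Omega|$. On a $J$-holomorphic Lagrangian subvariety, $\omega_I$ and $\omega_K$ vanish, so $\Omega$ restricts to the volume form $\omega_J^n/n!$. The same holds for $J_\theta$, up to a phase. Thus nonzero effective $J_\theta$-holomorphic Lagrangian cycles are special Lagrangian, and the smooth fibers of an SYZ fibration are special Lagrangian tori.

Let $\Lambda\coloneqq H^2(X,\bZ)$, of rank $b$. The form $q$ is integral, has signature $(3,b-3)$, and satisfies Fujiki's relation $\int_X\alpha^{2n}=c_Xq(\alpha)^n$. The classes of $\omega_I,\omega_J,\omega_K$ are pairwise orthogonal and have the same square $H^2$, where $H>0$. In particular,
\begin{equation}\label{eq:volX}
\Vol(X)=\frac{c_X}{(2n)!}H^{2n}.
\end{equation}
These three classes span a positive definite subspace $\Pi\subset\Lambda_\bR$. Write $x=x^++x^-$ according to $\Lambda_\bR=\Pi\oplus\Pi^\perp$. The \emph{Hodge norm} is the Euclidean norm given by
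\[
\|x\|^2\coloneqq q(x^+)-q(x^-).
\]
Distances and covolumes are taken with respect to this norm, while $\perp$ always refers to $q$. We have
\begin{equation}\label{eq:hodge}
|q(x,y)|\leq\|x\|\,\|y\|,\qquad \covol(\Lambda)=|\operatorname{disc}\Lambda|^{1/2}.
\end{equation}

Let $\lambda\in\Lambda$ be a primitive isotropic class with $q(\lambda,\omega)=0$. Then $\lambda^+$ is a positive multiple of $[\omega_{J_\theta}]$ for a unique $\theta$ modulo $2\pi$. We set
\[X_\lambda\coloneqq(X,J_\theta).\]
On $X_\lambda$, the class $\lambda$ is of type $(1,1)$ and lies in the closure of the positive cone. If it is nef, then by \cite[Thm.~1.2]{EM26} there is a Lagrangian fibration $f_\lambda\colon X_\lambda\to B$ such that a multiple of $\lambda$ is the pullback of an ample class. Conversely, every SYZ fibration is of the form $f_\lambda$.

\begin{proposition}\label{prop:cycle}
There are constants $0<c_1\leq c_2$, depending only on the deformation class of $X$, such that every primitive isotropic class $\lambda\perp[\omega]$ gives a special Lagrangian cycle $Z_\lambda$ with
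\[
c_1\big(H\|\lambda\|\big)^n\leq\Vol(Z_\lambda)\leq c_2\big(H\|\lambda\|\big)^n.
\]
If $\lambda$ is nef on $X_\lambda$, one can take for $Z_\lambda$ any smooth fiber of $f_\lambda$.
\end{proposition}

\begin{proof}
Let $\cT$ be the component of the Teichm\"uller space which contains $X$, and hence $X_\lambda$. Let $\cT_\lambda\subset\cT$ be the divisor where $\lambda$ is of type $(1,1)$ and lies in the closure of the positive cone. Its points with Picard group $\bZ\lambda$ are dense, and $\lambda$ is nef at these points. The period map identifies the set of these points with the complement of countably many divisors in a connected complex manifold; see \cite[Prop.~2.7]{SV25} and its proof. Hence the locus in $\cT_\lambda$ where $\lambda$ is nef is connected.

At each point of this locus, $\lambda$ defines a Lagrangian fibration, whose smooth fibers are Poincar\'e dual to $t\lambda^n$ for some $t>0$. The fibration extends to the small deformations on which $\lambda$ stays of type $(1,1)$ \cite{Mat16}. So $t$ is locally constant, and thus equal to a constant $t_\lambda$. The number $t_\lambda$ depends only on the orbit of $\lambda$ under the monodromy group. This group has finite index in $O(\Lambda)$ \cite[Thm.~8.2]{BL22}, so it has finitely many orbits of primitive isotropic vectors. Therefore $t_\lambda$ takes finitely many values.

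We claim that $X_\lambda$ always contains an effective holomorphic Lagrangian cycle $Z_\lambda$ dual to $t_\lambda\lambda^n$. If $\lambda$ is nef, take a smooth fiber. In general, choose small deformations $X_s\to X_\lambda$ with Picard group $\bZ\lambda$, and smooth fibers $F_s\subset X_s$. We may choose K\"ahler forms and holomorphic symplectic forms $\sigma_s$ on $X_s$ which converge to those of $X_\lambda$. The $F_s$ have a fixed homology class, so their volumes are bounded. By Bishop's theorem \cite{Bishop}, a subsequence converges to an effective analytic cycle $Z_\lambda$ on $X_\lambda$, in the same class. The equation of currents $[F_s]\wedge\sigma_s=0$ passes to the limit, so $Z_\lambda$ is Lagrangian.

Finally, assume as we may that $X_\lambda=(X,J)$. Since $\lambda$ is isotropic, we have $q(\lambda,\omega_J)=H\|\lambda\|/\sqrt2$. Fujiki's relation gives
\[
\Vol(Z_\lambda)=\frac{t_\lambda}{n!}\int_X\lambda^n\omega_J^n
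=\frac{t_\lambda\,c_X\,2^n}{n!}\binom{2n}{n}^{-1}q(\lambda,\omega_J)^n.\qedhere
\]
\end{proof}

We now recall the obstruction to nefness. The K\"ahler cone of a hyperk\"ahler manifold is a connected component of the complement, in the positive cone, of the hyperplanes $\beta^\perp$, where $\beta$ is an MBM class of type $(1,1)$ \cite[Thm.~6.2]{AV15a}. If $b\geq5$, the primitive MBM classes satisfy $-D\leq q(\beta)<0$, for an integer $D$ depending only on the deformation class \cite{AV20}. Until the end of \S\ref{sec:upper}, we assume that $X$ has Witt index three, so that $b\geq 6$, and we fix such a $D$.

\begin{definition}
Let $\lambda\perp[\omega]$ be a primitive isotropic class. A class $\beta\in\Lambda$ \emph{obstructs} $\lambda$ if
\[
-D\leq q(\beta)<0,\qquad q(\beta,\lambda)<0,\qquad \beta^+=k\lambda^+\ \text{ for some real }k>0.
\]
\end{definition}

\begin{lemma}\label{lem:obstruct}
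If $\lambda$ is unobstructed, then it is nef on $X_\lambda$. If $\beta$ obstructs $\lambda$ and $m\coloneqq-q(\beta,\lambda)$, then
\begin{equation}\label{eq:obstruct}
\|\beta-k\lambda\|^2+2km\leq D.
\end{equation}
In particular, an obstructed class satisfies $\|\lambda\|\geq D^{-1/2}$.
\end{lemma}

\begin{proof}
Say $X_\lambda=(X,J)$. If $\lambda$ is not nef, then $\lambda+s[\omega_J]$ is not K\"ahler for some $s>0$. So there is a primitive MBM class $\beta$ of type $(1,1)$ with $q(\beta,\omega_J)>0$ and $q(\beta,\lambda)<0$. It is orthogonal to $[\omega_I]$ and $[\omega_K]$, so $\beta^+$ is a positive multiple of $[\omega_J]$, and $\beta$ obstructs $\lambda$.

Suppose now that $\beta$ obstructs $\lambda$. The vector $\varepsilon\coloneqq\beta-k\lambda$ lies in $\Pi^\perp$, and $q(\varepsilon,\lambda)=-m$. Hence $q(\beta)=-\|\varepsilon\|^2-2km$, which gives \eqref{eq:obstruct}. The last claim follows from $1\leq m\leq\|\varepsilon\|\,\|\lambda\|$.
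\end{proof}

\section{Isotropic sublattices}\label{sec:lattice}

Among the rank three sublattices of $\Lambda$ on which $q$ vanishes, fix one of least covolume, and call it $W$. It exists because a Euclidean lattice has finitely many sublattices of given rank and bounded covolume, and it is primitive. We give $\Lambda/W$ the quotient norm. The following lemma is a form of the classical argument on small zeros of quadratic forms; cf.~\cite{Schlickewei}.

\begin{lemma}\label{lem:W}
Every nonzero vector of $\Lambda/W$ has norm at least $1/\sqrt3$. Moreover, $\covol(W)\leq c_3$ for a constant $c_3$ depending only on $(\Lambda,q)$.
\end{lemma}

\begin{proof}
Let $x\in\Lambda\setminus W$, and let $\delta\coloneqq\dist(x,W_\bR)$. Choose $z\in x+W_\bR$ with $\|z\|=\delta$. Suppose first that $x\in W^\perp$. As $W^\perp/W$ is negative definite, we get $1\leq|q(x)|=|q(z)|\leq\delta^2$.

Otherwise, write $W=W_0\oplus\bZ u$, with $W_0=W\cap x^\perp$ and $e\coloneqq q(x,u)\neq0$. The integral vector
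\[y\coloneqq2ex-q(x)u\]
is isotropic and orthogonal to $W_0$. So $q$ vanishes on the rank three lattice $W'\coloneqq W_0\oplus\bZ y$. Write $x\equiv z+su$ modulo $W_{0,\bR}$. Then $q(x)=q(z)+2se$, and therefore
\[
y\equiv2ez-q(z)u\pmod{W_{0,\bR}}.
\]
Let $\rho\coloneqq\dist(u,W_{0,\bR})$. We have $e=q(z,u-w)$ for every $w\in W_{0,\bR}$, so $|e|\leq\delta\rho$ by \eqref{eq:hodge}. It follows that $\dist(y,W_{0,\bR})\leq3\delta^2\rho$, that is,
\[\covol(W')\leq3\delta^2\covol(W).\]
The minimality of $W$ gives $\delta^2\geq1/3$.

By Minkowski's theorem, $\covol(\Lambda/W)$ is now bounded below in terms of $b$. The second claim follows from $\covol(W)\covol(\Lambda/W)=|\operatorname{disc}\Lambda|^{1/2}$.
\end{proof}

Assume for the rest of this section that $h\coloneqq[\omega]$ is integral, and set
\[E\coloneqq W\cap h^\perp.\]
Since $q(h)>0$, we have $h\notin W^\perp$, so $E$ is a primitive isotropic sublattice of rank two. If $W=E\oplus\bZ u$, then $1\leq|q(h,u)|\leq H\dist(u,E_\bR)$. Hence
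\begin{equation}\label{eq:covolE}
\covol(E)\leq H\covol(W)\leq c_3H.
\end{equation}

\begin{proposition}\label{prop:unobstructed}
There is an integer $N_0$, depending only on $b$ and $D$, such that for every basis $\lambda_1,\lambda_2$ of $E$, some primitive class $p_1\lambda_1+p_2\lambda_2$ with $1\leq p_1,p_2\leq N_0$ is unobstructed.
\end{proposition}

\begin{proof}
Consider the box of classes $p_1\lambda_1+p_2\lambda_2$ with $1\leq p_1,p_2\leq N$. The number of primitive classes in the box is at least
\[N^2\Big(1-\sum_{j\geq2}j^{-2}\Big)>N^2/3.\]
We show that only $O(N^{4/3})$ of them are obstructed, with an implied constant depending only on $b$ and $D$.

For each obstructed $\lambda$ in the box, choose a class $\beta$ which obstructs it. Define the \emph{type} of $\lambda$ to be the pair formed by $q(\beta)$ and the image of $\beta$ in $\Lambda/W$. By \eqref{eq:obstruct}, this image has norm at most $\sqrt D$. By Lemma~\ref{lem:W} and a packing of balls, there are at most $D(1+2\sqrt{3D})^{b-3}$ types. So it suffices to count the classes of one fixed type.

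The integral linear form $\varphi\coloneqq-q(\beta,\cdot)|_E$ depends only on the type, and it is nonzero since $\varphi(\lambda)=m>0$. Choose a basis $u,v$ of $E$ with $\varphi(u)=0$ and $\varphi(v)\geq1$. Write each class of our type as $\lambda=xu+yv$. Then $m=y\varphi(v)$, so $y\geq1$, and \eqref{eq:obstruct} gives
\begin{equation}\label{eq:height}
0<ky\leq km\leq D/2.
\end{equation}
We claim that two distinct classes $\lambda,\lambda'$ of our type satisfy
\begin{equation}\label{eq:separated}
\Big|\frac xy-\frac{x'}{y'}\Big|\geq\frac2D.
\end{equation}

Let $\beta,\beta'$ be the chosen obstructions, and let $w\coloneqq\beta-\beta'\in W$. Since $h\in\Pi$, we have $q(\beta,h)=kq(\lambda,h)=0$, and likewise for $\beta'$. So $w\in E$. The equality $q(\beta)=q(\beta')$ gives $\varphi(w)=0$, and hence $w\in\bZ u$. On the other hand, $w$ and $k\lambda-k'\lambda'$ have the same projection to $\Pi$. This projection is injective on $W_\bR$, because $\Pi^\perp$ is negative definite. Therefore
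\[k\lambda-k'\lambda'=w\in\bZ u.\]
This vector is nonzero, as $\lambda$ and $\lambda'$ are not proportional. Comparing coordinates, we find that $ky=k'y'$, and that $ky\,(x/y-x'/y')$ is a nonzero integer. Together with \eqref{eq:height}, this proves \eqref{eq:separated}.

Now let $R\coloneqq N^{1/3}$. The classes with $y\leq R$ lie on at most $R$ lines, and a line contains at most $N$ points of the box. For two classes with $y,y'>R$, we have $|xy'-x'y|=|p_1p_2'-p_1'p_2|\leq N^2$, so their slopes differ by at most $N^2/R^2$. By \eqref{eq:separated}, there are at most $1+DN^2/(2R^2)$ such classes. In total, at most $1+(1+D/2)N^{4/3}$ classes have our type.
\end{proof}

\section{Systolic inequality}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In dimension $2n$ there are finitely many deformation classes with $b_2\geq5$; see \cite[Cor.~1.3]{EM26}, which rests on \cite{EFGMS}. So it is enough to find constants depending only on the deformation class. We write $\lesssim$ for an inequality up to such a constant. Note that $H\geq1$, since $h=[\omega]$ is integral.

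Let $\lambda_1,\lambda_2$ be a reduced basis of $E$. By \eqref{eq:covolE},
\begin{equation}\label{eq:minima}
\|\lambda_1\|^2\leq\|\lambda_1\|\,\|\lambda_2\|\leq\tfrac2{\sqrt3}\covol(E)\lesssim H.
\end{equation}
Proposition~\ref{prop:cycle} and \eqref{eq:volX} give $\Vol(Z_{\lambda_1})\lesssim H^{3n/2}\lesssim\Vol(X)^{3/4}$. This proves (2).

For (1), it suffices to find an unobstructed primitive class $\lambda\in E$ with $\|\lambda\|\lesssim H$. Indeed, $\lambda$ is then nef on $X_\lambda$ by Lemma~\ref{lem:obstruct}, and the smooth fibers of $f_\lambda$ have volume $\lesssim H^{2n}\lesssim\Vol(X)$. If $\lambda_1$ is unobstructed, take $\lambda=\lambda_1$. Otherwise $\|\lambda_1\|\geq D^{-1/2}$ by Lemma~\ref{lem:obstruct}, and so $\|\lambda_2\|\lesssim H$ by \eqref{eq:minima}. Proposition~\ref{prop:unobstructed} then provides an unobstructed class with $\|\lambda\|\leq2N_0\|\lambda_2\|\lesssim H$.

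It remains to prove the last assertion. Let $n=1$, so that we may take $D=2$. Let $\lambda$ be a shortest primitive isotropic class in $h^\perp$. If $\beta$ obstructs $\lambda$, then $q(\beta)=-2$, and the reflection in $\beta$ sends $\lambda$ to the primitive isotropic class $\lambda-m\beta\in h^\perp$. Its projection to $\Pi$ is $(1-km)\lambda^+$, where $0<km\leq1$ by \eqref{eq:obstruct}. So it is shorter than $\lambda$, which is absurd. Thus $\lambda$ is unobstructed, and $\|\lambda\|\leq\|\lambda_1\|$.

For arbitrary $n$, if $\beta$ obstructs $\lambda$, then $\beta$ and $\lambda$ are linearly independent vectors of $h^\perp$, and
\[
q(\beta,\Re\sigma)\,q(\lambda,\Im\sigma)-q(\beta,\Im\sigma)\,q(\lambda,\Re\sigma)=0.
\]
This real analytic equation does not hold identically on a component of the polarized period domain. Indeed, the bivectors $\Re\sigma\wedge\Im\sigma$ span $\bigwedge^2h^\perp_\bR$, which is the adjoint representation of the simple Lie algebra $\mathfrak{so}(2,b-3)$. There are countably many pairs $(\beta,\lambda)$. Outside the corresponding subsets no class is obstructed, so $Z_{\lambda_1}$ can be taken to be a smooth fiber.
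\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}, rational case]
The inequality \eqref{eq:fan} is unchanged by rescaling $\omega$ or $\Omega$, so we may assume that $[\omega]$ is integral.

Every Calabi--Yau structure on $(X,\omega)$ is again irreducible hyperk\"ahler. Indeed, $X$ is simply connected, and the polynomial $c_Xq^n$ is not a product of nonconstant polynomials in disjoint sets of variables. So the Beauville--Bogomolov decomposition has a single factor. Its Todd genus is $\hat A(X)=n+1$, so for $n\geq2$ it is not a strict Calabi--Yau manifold. The quadric $q=0$ is determined by the cup product, so the Witt index is still three.

Now Theorem~\ref{thm:upper}(1) gives \eqref{eq:fan} with $C=4^{-n}C_n^2\Vol(X)$, which depends only on $(X,\omega)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

To a special Lagrangian cycle $Z$, we attach the homogeneous polynomial
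\[P_Z(\alpha)\coloneqq\int_Z\alpha^n,\qquad\alpha\in\Lambda_\bR.\]
It has integer coefficients and depends only on the homology class of $Z$.

\begin{lemma}\label{lem:P}
The polynomial $P_Z$ is invariant under translation by $\bR[\omega]$, and it does not vanish identically on $\Pi$. For $\alpha\in\Pi$, we have
\[
|P_Z(\alpha)|\leq n!\,\Big(\frac{\dist(\alpha,\bR[\omega])}{H}\Big)^n\Vol(Z).
\]
\end{lemma}

\begin{proof}
The first claim holds because $Z$ is $\omega$-Lagrangian, and the second because $\int_Z\sigma^n\neq0$. Write $\alpha=s[\omega]+t[\omega_{J_\theta}]$, so that $\dist(\alpha,\bR[\omega])=|t|H$. Then $P_Z(\alpha)=t^n\int_Z\omega_{J_\theta}^n$, and we conclude by Wirtinger's inequality.
\end{proof}

We use below that the small deformations of a hyperk\"ahler structure form a smooth family, in which $\Pi$ fills an open subset of the Grassmannian and $[\omega_I]$ fills an open subset of $\Lambda_\bR$; see \cite[\S\S 4--5]{AV15b}.

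\begin{proof}[Proof of Theorem~\ref{thm:fan}, irrational case]
Suppose that $[\omega]$ is not proportional to a rational class. Deform the hyperk\"ahler structure, keeping its volume, to a structure $g_\infty$ whose class $\eta=[\omega_I]$ lies in no proper rational subspace of $\Lambda_\bR$.

Consider the Teichm\"uller space of symplectic forms of hyperk\"ahler type with this volume. By a theorem of Entov and Verbitsky \cite[Thm.~9.2]{EV16}, based on Ratner's theorem and \cite[Thm.~1.1]{AV15b}, the forms symplectomorphic to $\omega$ are dense in the component of $\omega$. By Moser's theorem, the cohomology class is a local coordinate on this space. Hence there are hyperk\"ahler structures $g_j\to g_\infty$ whose forms $\omega_j=\omega_{I_j}$ are symplectomorphic to $\omega$. They define Calabi--Yau structures on $(X,\omega)$.

If \eqref{eq:fan} held, each $g_j$ would have a special Lagrangian cycle $Z_j$, with volume bounded independently of $j$. The $Z_j$ would then have bounded mass for $g_\infty$, and so only finitely many real homology classes. After passing to a subsequence, $P_{Z_j}=P$ is constant. The vectors $v$ with $\partial_vP=0$ form a rational subspace of $\Lambda_\bR$. By Lemma~\ref{lem:P}, it contains every $[\omega_j]$, hence $\eta$, and so it is all of $\Lambda_\bR$. Thus $P=0$, contradicting Lemma~\ref{lem:P}.
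\end{proof}

\begin{remark}
The proof shows that \eqref{eq:fan} fails even when singular cycles are allowed in the definition of the systole. The failure is not always due to a lack of such cycles. If $[\omega]^\perp$ contains a nonzero integral isotropic class, they exist for every Calabi--Yau structure, by Proposition~\ref{prop:cycle}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(2)}]
Choose a hyperk\"ahler metric for which $\Pi$ is rational, and a basis $e_1,e_2,e_3$ of $\Pi\cap\Lambda$. For a positive integer $N$, consider the primitive class
\[h\coloneqq e_1+Ne_2+N^2e_3.\]
Rescale the metric and rotate the triple $(I,J,K)$ so that $[\omega_I]=h$. This changes neither $\Pi$ nor the Hodge norm, and $H$ is comparable to $N^2$. The classes
\[
\alpha_1\coloneqq e_3=\frac{h-e_1-Ne_2}{N^2},\qquad\alpha_2\coloneqq e_2+Ne_3=\frac{h-e_1}{N}
\]
are at distance $O(1/N)$ from $\bR h$, and $h,\alpha_1,\alpha_2$ is a basis of $\Pi$.

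Let $Z$ be a special Lagrangian cycle. By Lemma~\ref{lem:P}, $P_Z(x\alpha_1+y\alpha_2)$ is a nonzero polynomial of degree $n$ in $x,y$. So it takes a nonzero integer value for some $x,y\in\{0,\dots,n\}$. The same lemma then gives
\[
1\leq n!\,\Big(\frac{A}{NH}\Big)^n\Vol(Z),
\]
with $A$ independent of $N$ and $Z$. Thus $\Vol(Z)$ is at least a constant times $N^{3n}$, while $\Vol(X)$ is comparable to $N^{4n}$ by \eqref{eq:volX}.
\end{proof}

For the first part of Theorem~\ref{thm:lower}, we need a manifold with as many line bundles as possible, but with no Lagrangian fibration.

\begin{lemma}\label{lem:nofib}
For every sufficiently large $n$, there is a manifold $Y$ of type $\mathrm{K3}^{[n]}$ and Picard number $21$ with no nonzero nef isotropic class.
\end{lemma}

\begin{proof}
Let $S$ be a K3 surface of Picard number $20$, and let $r\coloneqq n-1$. Then $H^{1,1}(S^{[n]},\bR)=\NS(S)_\bR\oplus\bR\delta$, with $q(\delta)=-2r$. Consider the manifolds in the Teichm\"uller component of $S^{[n]}$ which have the same period as $S^{[n]}$. Their K\"ahler cones are the chambers into which the MBM classes cut the positive cone; see \cite[\S 2.1]{SV25}.

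These chambers are described in \cite[\S 12]{BM14}; see also \cite{BHT15,Mon15}. Identify $H^2(S^{[n]},\bZ)$ with $v^\perp$ in the Mukai lattice of $S$, where $v=(1,0,-r)$. The walls are the hyperplanes $a^\perp\cap v^\perp$, for the nonzero algebraic Mukai vectors $a$ with $a^2\geq-2$ and $0\leq(a,v)\leq r$. Take $a=(0,\pm\ell,-k)$ with $\ell$ ample. It follows that no chamber meets any of the hyperplanes
\begin{equation}\label{eq:walls}
\{x+t\delta\ :\ \ell\cdot x=kt\},\qquad k=1,\dots,r.
\end{equation}

Fix ample classes $\ell_1,\dots,\ell_{20}$ forming a basis of $\NS(S)_\bQ$, and an ample class $x_0$, all independent of $n$. Work in the affine slice $t=1/\sqrt{2r}$, where $q(x+t\delta)=x^2-1$. Note that $x_0^2\geq2$. In this slice, the hyperplanes \eqref{eq:walls} for $\ell=\ell_1,\dots,\ell_{20}$ form the grid
\[\ell_i\cdot x=k/\sqrt{2r},\qquad k=1,\dots,r.\]
Its mesh tends to zero, and its range $\sqrt{r/2}$ tends to infinity. So for large $r$, the point $x_0$ lies in a compact cell $Q$ of the grid, and $Q$ lies in the open positive cone. Take $Y$ whose K\"ahler cone meets the interior of $Q$. Its nef cone is contained in the cone over $Q$, and so contains no nonzero isotropic class.
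\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(1)}]
Let $Y$ be as in Lemma~\ref{lem:nofib}, with a K\"ahler class $\kappa$. Its transcendental lattice $T$ is positive definite of rank two. The hyperk\"ahler metric of class $\kappa$ has $\Pi=\bR\kappa\oplus T_\bR$. Let $h\in T$ be primitive, with $H=\|h\|$ as large as we please. Rescale the metric, and choose the triple $(I,J,K)$ so that $[\omega_I]=h$ and $J$ is the complex structure of $Y$. Let $X$ be the resulting polarized manifold, with complex structure $I$.

Let $f_\lambda$ be an SYZ fibration of $X$, and let $\lambda_T$ be the orthogonal projection of $\lambda$ to $T_\bR$. If $\lambda_T=0$, then $X_\lambda$ is $Y$ or its complex conjugate. One of $\pm\lambda$ is then nef on $Y$, which is impossible. So $\lambda_T\neq0$.

Complete $h$ to a basis $h,h'$ of $T$. Since $q(\lambda,h)=0$, the integer $q(\lambda,h')$ is nonzero. Hence
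\[
1\leq|q(\lambda,h')|\leq\|\lambda\|\dist(h',\bR h)=\|\lambda\|\,\frac{\covol(T)}{H}.
\]
By Proposition~\ref{prop:cycle}, the smooth fibers of $f_\lambda$ have volume at least $c_1\covol(T)^{-n}H^{2n}$. By \eqref{eq:volX}, this is a fixed positive multiple of $\Vol(X)$.
\end{proof}

\end{document}
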